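\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{tm}{Theorem}[subsection]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{pr}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{rmk}[tm]{Remark}
\newtheorem{ex}[tm]{Example}
\newtheorem{defi}[tm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\epf}{\hspace*{\fill}$\Box$\medskip}

\title{The Nash problem for symplectic resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Nash problem for a conical or projective variety $Y$ with a
projective symplectic resolution. We prove that the Nash map is bijective when
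$Y$ is the normalization of a nilpotent orbit closure, of any Lie type, and when
$Y$ is a conical quiver variety. The same holds when the singular locus has pure
codimension two, and in dimension at most four. For arbitrary $Y$ we show that
bijectivity can fail only at a point of codimension at least six whose local
class group has rank one; we do not exclude this possibility. The main step is a
purity theorem for the exceptional locus, deduced from semismallness.
\end{abstract}

\tableofcontents

\section{Introduction}

Nash \cite{nash} observed that every irreducible family of arcs through the
singular locus of a variety $Y$, maximal for inclusion, singles out a valuation
which appears on all resolutions of $Y$. He asked whether every such
{\em essential} valuation arises in this way. See \S\ref{arcs} for the definitions.

The answer is positive for surfaces, by Fern\'andez de Bobadilla and Pe Pereira
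\cite{fp}, and for toric varieties, by Ishii and Koll\'ar \cite{ik}. It is negative
in general in every dimension at least three \cite{ik,df,jk}. The problem is
therefore to find out for which singularities it is positive. De Fernex and
Docampo \cite{dd} proved that the exceptional divisors on a minimal model over
$Y$ come from families of arcs. This settles the question when there is a
nonsingular minimal model whose exceptional locus is a divisor. It gives no
information on the components of higher codimension.

Symplectic resolutions are nonsingular minimal models, and such components are
common among them. They occur for Springer maps $T^*(G/P)\to\overline{\cO}$ and
for quiver varieties. Some are essential and some are not; see Example
\ref{sl4}.

\medskip
A symplectic resolution $f:X\to Y$ is semismall, and the image of each
irreducible component of its exceptional locus attains the bound in the
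definition of semismallness. We call the component {\em principal} if this image
is an irreducible component of $\Sing Y$. We show that principal components come
from families of arcs. The work lies in disposing of the others.

Those lying over the codimension two part of $\Sing Y$ are absorbed into a
divisor by flops. For the remaining ones, a general fiber has no room to meet
the center of a flop which does not contract it: if it did, a fiber of $f$ would
violate semismallness. This forces $f$ to be, locally, a single elementary
contraction. The precise statement is Theorem \ref{purity}, and its consequence
for arcs is Theorem \ref{general}.

The following theorem collects the cases in which we obtain a complete answer.

\begin{tm}\label{main}
Let $Y$ be a conical or projective variety with a projective symplectic
resolution $f:X\to Y$. Assume one of the following:

i) $Y$ is the normalization of a nilpotent orbit closure in a semisimple Lie
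algebra;

ii) $Y$ is a conical quiver variety $M_0(Q,\alpha)$;

iii) $\Sing Y$ has pure codimension two;

iv) $\dim Y\le 4$.

\noindent
Then the Nash map of $Y$ is bijective. The essential valuations are the orders
of vanishing along the principal components of the exceptional locus of $f$.
\end{tm}

When the exceptional locus of some symplectic resolution is a divisor, e.g.\ when
$Y$ is $\Q$-factorial, this follows from \cite{dd}. To our knowledge, i) and ii)
are new in general. For generic determinantal varieties, which also have small
resolutions, the arc spaces were described by Docampo \cite{doc}. In type $A$,
the components of the exceptional locus of a Springer map were determined by
Baur and Hille \cite{bh}.

We do not prove bijectivity for all varieties with a symplectic resolution.
Remark \ref{left} says exactly what is missing.

\section{The exceptional locus of a symplectic resolution}

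We work over $\C$. A {\em symplectic resolution} of a normal variety $Y$ is a
projective birational map $f:X\to Y$, where $X$ is nonsingular and carries a
closed nondegenerate two-form $\sigma$. We set $n:=\dim X$. The map $f$ is
crepant, so its exceptional locus is $\Exc f=f^{-1}(\Sing Y)$. By a theorem of
Kaledin \cite{kal}, it is semismall: $\dim X\times_YX=n$.

A {\em component} of $f$ is an irreducible component of $\Exc f$. We denote by
$Y_2$ the union of the irreducible components of $\Sing Y$ which have codimension
two in $Y$.

\subsection{Components and rational curves}

The following is known in stronger forms; see \cite{wi,cms}. We recall the
argument.

\begin{pr}\label{fibers}
Let $P$ be a component of $f$ of codimension $c$. Then $f(P)$ has codimension
$2c$. There is a ray $R_P\subseteq N_1(X/Y)$ such that, for $y\in f(P)$ general,

i) $\dim f^{-1}(y)=c$;

ii) every irreducible component $F$ of $P\cap f^{-1}(y)$ has dimension $c$, and
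the class of every curve in $F$ lies in $R_P$.
\end{pr}

\pf By \cite{kaw}, $P$ is covered by rational curves contracted by $f$. Let $V$ be
an irreducible component of the space of contracted rational curves which
dominates $P$ and has least degree with respect to an $f$-ample divisor. Its
members lie in $P$, since $P$ is an irreducible component of $\Exc f$. Let $R_P$
be the ray they span.

Every contracted rational curve moves in a family of dimension at least $n-2$
\cite{wi}. Hence, for $x\in P$ general, the family $V_x$ of members through $x$ has
dimension at least $(n-2)+1-(n-c)=c-1$. It is proper, by minimality of the degree.
By bend-and-break its locus has dimension at least $c$, and all curves in this
locus have class in $R_P$; see \cite[IV.2.6 and II.4.21]{ko}.

Let $d$ be the dimension of the general fiber of $P\to f(P)$. Semismallness gives
$(n-c)+d\le n$. So $d=c$, and the locus of $V_x$ is the unique irreducible
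component of the fiber through $x$. This proves ii) and the statement on $f(P)$.
Semismallness now gives i).
\epf

\begin{rmk}\label{two}{\rm
It follows that $Y_2$ is the image of the union of the exceptional divisors. It
also follows, by semicontinuity, that if $f$ contracts no divisor, then all its
positive dimensional fibers have dimension at least two.}
\end{rmk}

\begin{defi}{\rm
A component $P$ of $f$ is {\em principal} if $f(P)$ is an irreducible component of
$\Sing Y$. The map $f$ is {\em tame} if every component which is not principal is
mapped into $Y_2$.}
\end{defi}

A product of tame maps is tame.

\begin{ex}\label{sl4}{\rm
Let $Y\subseteq\mathfrak{sl}_4$ be the closure of the orbit of Jordan type
$(3,1)$. Its singular locus is the closure of the orbit $(2,2)$. Consider the
Springer resolution with blocks of sizes $(2,1,1)$. Let $A\in\C^2$ and $b\in\C$ be
the blocks just above the diagonal in the nilradical. The exceptional locus is
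given by $Ab=0$. The divisor $b=0$ is principal. The component $A=0$ maps onto the
closure of the minimal orbit and is not.}
\end{ex}

\subsection{Flops}\label{flops}

From now on $Y$ is either projective or {\em conical}, i.e.\ affine with a positive
grading for which $\sigma$ is homogeneous of positive weight. We use this
assumption only through a theorem of Namikawa \cite{na1,na2}: if such a $Y$ has a
symplectic resolution, then every projective crepant birational model over $Y$
with $\Q$-factorial terminal singularities is nonsingular. In particular, a flop
of a symplectic resolution of $Y$ is again one. A {\em flopping contraction} is
the contraction over $Y$ of an extremal ray which contracts no divisor.

Let $L$ be a divisor on $X$. Subtracting its relative fixed part, which is
effective and $f$-exceptional, we get a divisor $L'$ whose relative base locus has
codimension at least two. By \cite{bchm} we may run a terminating minimal model
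program for $L'$ over $Y$. It contracts no divisor, for such a divisor would lie
in the base locus. So it is a sequence of flops of symplectic resolutions
\begin{equation}\label{mmp}
X=X_0\dashrightarrow X_1\dashrightarrow\cdots\dashrightarrow X_r .
\end{equation}
The transform of $L'$ is negative on each flopped ray and is relatively semiample
on $X_r$.

\begin{lm}\label{absorb}
There is a symplectic resolution $f':X'\to Y$ all of whose components mapped into
$Y_2$ are principal.
\end{lm}

\pf Let $D$ be the sum of the exceptional divisors. Take $L=-D$ and $X'=X_r$.
The transform of $-L'$ is an effective divisor $D'$ whose support is the union of
the exceptional divisors of $f'$, and $-D'$ is $f'$-nef. A contracted curve meeting
$D'$ is therefore contained in it. The fibers are connected, so the support of
$D'$ is $f'^{-1}(Y_2)$. Exceptional divisors are principal by Proposition
\ref{fibers}.
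\epf

The next lemma is the key point.

\begin{lm}\label{key}
Let $P$ be a component of $f$ and $g:X\to Z$ be a flopping contraction which does
not contract $R_P$. Then $P\cap f^{-1}(y)$ is disjoint from $\Exc g$, for
$y\in f(P)$ general.
\end{lm}

\pf Let $c$ be the codimension of $P$ and $F$ be an irreducible component of
$P\cap f^{-1}(y)$. By Proposition \ref{fibers}, $g|_F$ is finite. A curve contracted
by $g$ and passing through a general point of $F$ would lie in $f^{-1}(y)$, hence in
$F$. Thus $F\not\subseteq\Exc g$.

Let $g^+:X^+\to Z$ be the flop and $P^+$, $F^+$ be the strict transforms. Then
$P^+$ is a component of $X^+\to Y$, and $F^+$ is an irreducible component of its
fiber over the general point $y$. By Proposition \ref{fibers}, applied to $X^+$,
all curves in $F^+$ are numerically proportional. Since $g^+$ does not contract
$F^+$, it is finite on $F^+$. So $F$ and $F^+$ are both finite and birational over
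$g(F)$, and they have the same normalization $\widetilde F$.

Let $W$ be the normalized graph of the flop, with projections $p$ to $X$ and $q$
to $X^+$. The two maps from $\widetilde F$ give a map $\widetilde F\to W$. Let $H$ be
a $g$-ample divisor, $H^+$ be its transform and $G:=q^*H^+-p^*H$. Then $G$ is
exceptional over $Z$ and $-G$ is ample over $Z$. By the negativity lemma $G$ is
effective. It contains every curve contracted in $Z$, so its support is
$p^{-1}(\Exc g)$. The pull-back of $G$ to $\widetilde F$ is thus an effective Cartier
divisor whose support is the pre-image of $B:=F\cap\Exc g$.

Assume that $B$ is not empty. Then $\dim g(B)=\dim B=c-1$. The map $g$ is a
symplectic resolution of $Z$ which contracts no divisor. By Remark \ref{two},
$$\dim g^{-1}(g(B))\ge (c-1)+2=c+1 .$$
But $g^{-1}(g(B))\subseteq f^{-1}(y)$, which has dimension $c$.
\epf

\subsection{A purity theorem}

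\begin{tm}\label{purity}
Let $P$ be a component of $f$ and $\eta$ be the generic point of $f(P)$. Assume that
$\eta\notin Y_2$. Then

i) the class group of $\cO_{Y,\eta}$ has rank one;

ii) there are a symplectic resolution $X'\to Y$, isomorphic to $X$ near the generic
point of $P$, and a flopping contraction $g:X'\to Z$ such that $Z\to Y$ is an
isomorphism over a neighborhood of $\eta$.
\end{tm}

\pf Let $L$ be a divisor on $X$ and consider (\ref{mmp}). Choose $y\in f(P)$ general
with respect to all the varieties occurring there, and let $F$ be as in
Proposition \ref{fibers}. As $y\notin Y_2$, the divisors $L$ and $L'$ agree near $F$.
By Lemma \ref{key}, each flop is an isomorphism near $F$ until we reach one, if
any, whose contraction maps $F$ to a point.

Suppose that $L\cdot R_P=0$. Then we never reach such a flop, since the flopped
rays are $L'$-negative. Let $U$ be an affine neighborhood of $\eta$ disjoint from
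$Y_2$. By semiampleness on $X_r$, for $m$ sufficiently divisible there is a section
$s$ of $mL$ on $f^{-1}(U)$ which does not vanish at the generic point of $P$. The
same argument gives such a section $s'$ of $-mL$. The product $ss'$ is a regular
function on $U$ which does not vanish at $\eta$. So $s$ trivializes $mL$ over a
neighborhood of $\eta$.

The class group of $\cO_{Y,\eta}$ is generated by the direct images of divisors on
$X$, so its rank is at most one. Let $A$ be $f$-ample. Since $f$ contracts a curve
but no divisor over every small neighborhood of $\eta$, the divisor $f_*A$ is not
$\Q$-Cartier at $\eta$. This proves i).

Now take $L=-A$. It is negative on $F$, while $L'$ becomes nef on $X_r$. So we do
reach a contraction $g:X_i\to Z$ mapping $F$ to a point. Put $X':=X_i$. By i), all
curves in the fibers of $X'$ over a neighborhood of $\eta$ are numerically
proportional. Hence $g$ contracts these fibers. Over this neighborhood $Z\to Y$ is
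finite and birational, so it is an isomorphism.
\epf

\begin{cor}\label{irred}
Assume that every flopping contraction of every symplectic resolution of $Y$ has
irreducible exceptional locus. Then $f$ is tame.
\end{cor}

\pf In the notation of Theorem \ref{purity}, the transform of $P$ is an irreducible
component of $\Exc g$, hence all of it. Therefore $\Sing Y=f(P)$ near $\eta$.
\epf

\section{Families of arcs and essential valuations}

\subsection{The Nash map}\label{arcs}

A divisorial valuation is {\em essential} if, for every resolution $h:W\to Y$ which
is an isomorphism over the nonsingular locus, its center on $W$ is an irreducible
component of $h^{-1}(\Sing Y)$. Consider the space of arcs $\Spec K[[t]]\to Y$ whose
origin lies in $\Sing Y$. The generic arc of each of its irreducible components
defines a valuation, called a {\em Nash valuation}. Nash valuations are essential,
and distinct components give distinct valuations \cite{nash,ik}. This injection is
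the {\em Nash map}.

Let $P$ be a component of $f$. Let $\ord_P$ be the valuation of the divisor $E$
obtained by blowing up $P$ at its generic point. Every essential valuation is of
this form. Indeed, its center on $X$ is a component $P$. On a resolution which is
the blowing up of $P$ near the generic point of $P$, its center is contained in
$E$, and so equals $E$.

Let $N_P$ be the closure of the set of arcs on $Y$ coming from arcs on $X$ with
origin in $P$. It is irreducible. Its generic arc $\alpha$ lifts to an arc
transversal to $E$ at the generic point of $E$.

We use Reguera's curve selection lemma \cite{re} in the following form. If $N_P$ is
properly contained in an irreducible closed set $N$ of arcs, then there are a
field $K$ and a map $\Phi:\Spec K[[s,t]]\to Y$ whose special arc $s=0$ is $\alpha$
and whose generic arc, defined over $K((s))$, lies in $N\setminus N_P$.

\subsection{Principal components}

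The method of the next proof, a comparison of Jacobians along $\Phi$, is modelled
on \cite{fp,dd}. For divisors the statement is a case of the main theorem of
\cite{dd}.

\begin{pr}\label{nash}
If $P$ is a principal component, then $\ord_P$ is a Nash valuation.
\end{pr}

\pf Assume the contrary. There is then a map $\Phi$ as above whose generic arc has
origin in $\Sing Y$ and is not in $N_P$. Let $\eta$ be the generic point of $f(P)$.
The origin of the generic arc specializes to $\eta$, so it equals $\eta$, for $P$ is
principal. Let $c$ be the codimension of $P$. By Proposition \ref{fibers}, every
component whose image contains $\eta$ has codimension $c$.

Put $R:=K[[s,t]]$ and $\Omega:=\sigma^{n/2}$. The map $\Phi$ embeds $\C(Y)$ in the
fraction field of $R$. We can thus evaluate $\Omega$ on $\C$-derivations
$D_1,\ldots,D_n$ of $R$. We claim that
\begin{equation}\label{div}
\Omega(D_1,\ldots,D_n)\in t^cR\qquad\mbox{if all the $D_i$ preserve the ideal $(t)$.}
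\end{equation}
At every prime of height one, $\Phi$ lifts to $X$ by properness. As $\Omega$ is
regular on $X$ and $R$ is normal, the left hand side lies in $R$. At the prime
$(t)$, the lift is centered at a point of a component of codimension $c$. We may
choose \'etale coordinates $x_1,\ldots,x_n$ there with $x_1,\ldots,x_c$ vanishing at
that point. Then $t$ divides $D_i(x_j)$ for $j\le c$, and (\ref{div}) follows.

Choose \'etale coordinates $b_1,\ldots,b_{n-1},z$ at the generic point of $E$, with
$E$ given by $z=0$. Up to a unit, $\Omega$ equals
$z^{c-1}db_1\wedge\cdots\wedge db_{n-1}\wedge dz$. Along $\alpha$, the function $z$
has order one, and the constant terms $b_j(0)\in K$ are algebraically independent
over $\C$. Choose $\C$-derivations $D_1,\ldots,D_{n-1}$ of $K$ with
$D_i(b_j(0))=\delta_{ij}$, and extend them to $R$ coefficientwise. Put
$D_n:=t\,\partial_t$ and $J:=\Omega(D_1,\ldots,D_n)$. Computing in these coordinates,
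we see that $J(0,t)$ has order exactly $c$. By (\ref{div}), $J$ is $t^c$ times a unit.

By Cramer's rule we can write $\partial_s=\sum\xi_iD_i$ on $\C(Y)$, where $\xi_iJ$ is
obtained from $J$ by replacing $D_i$ with $\partial_s$. By (\ref{div}) again,
$\xi_i\in R$. So $\delta:=\partial_s-\sum\xi_iD_i$ is a derivation of $R$ with
$$\delta|_{\C(Y)}=0,\qquad\delta(s)=1,\qquad\delta(t)=-\xi_nt .$$

Let $0\ne\varphi\in\cO_{Y,\eta}$ and write $\Phi^*\varphi=t^kh$, with $h$ not divisible
by $t$. Then $\delta(h)=k\xi_nh$. Reduce modulo $t$. If $h(s,0)$ had order $j>0$ in
$s$, the left hand side would have order $j-1$ and the right hand side order at
least $j$. Hence $h$ is a unit, and $\varphi$ has the same order along the special
and the generic arc.

The generic arc therefore defines the valuation $\ord_P$. Its lift to $X$ has
origin in $P$, so it lies in $N_P$. This is a contradiction.
\epf

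\subsection{The general statement}

\begin{tm}\label{general}
Let $f:X\to Y$ be a symplectic resolution, with $Y$ conical or projective.

i) The essential valuations centered at generic points of $\Sing Y$ are the
$\ord_P$ with $P$ principal. They are Nash valuations.

ii) The center $\eta\in Y$ of any other essential valuation lies outside $Y_2$ and
has codimension at least six, and the class group of $\cO_{Y,\eta}$ has rank one.

iii) If $Y$ has a tame symplectic resolution, there is no other essential
valuation, and the Nash map is bijective.
\end{tm}

\pf Statement i) follows from \S\ref{arcs} and Proposition \ref{nash}.

The center of any other essential valuation on {\em every} symplectic resolution is
a component which is not principal. The resolution of Lemma \ref{absorb} shows
that $\eta\notin Y_2$. This proves iii). It also shows that the closure of $\eta$ is
properly contained in an irreducible component of $\Sing Y$ of codimension greater
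than two. Both codimensions are even by Proposition \ref{fibers}, so $\eta$ has
codimension at least six. The rank is given by Theorem \ref{purity}.
\epf

\begin{rmk}\label{left}{\rm
By Theorem \ref{purity}, the Nash map would be bijective for all such $Y$ if every
component of a symplectic flopping contraction $X'\to Z$ were principal. We do not
know whether this holds.}
\end{rmk}

\section{Applications of Theorem \ref{general}}

Cases iii) and iv) of Theorem \ref{main} follow at once from Theorem
\ref{general}. For cases i) and ii) it is enough to find a tame resolution.

\subsection{Nilpotent orbit closures}

\begin{tm}\label{nilp}
Every symplectic resolution of the normalization $Y$ of a nilpotent orbit closure
in a semisimple Lie algebra $\mathfrak g$ is tame.
\end{tm}

\pf We verify the hypothesis of Corollary \ref{irred}. By a theorem of Fu
\cite{fu}, every symplectic resolution of $Y$ is given by the moment map of a
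cotangent bundle $T^*(G/P)$. Its relative nef cone is the nef cone of $G/P$. So an
extremal contraction is the Stein factorization of
$T^*(G/P)\to G/Q\times\mathfrak g$, where $Q$ is minimal among the parabolic
subgroups properly containing $P$.

Locally over $G/Q$, this contraction is the product of an identity map with the
Springer resolution of $T^*(Q/P)$. The moment map of $T^*(Q/P)$ is birational onto
its image, because that of $T^*(G/P)$ is. We may thus assume that $G$ is simple,
$P$ is maximal and the Springer resolution contracts no divisor.

The exceptional locus is $G\times_P(\mathfrak n\setminus\mathfrak n^{\circ})$, where
$\mathfrak n$ is the nilradical and $\mathfrak n^{\circ}$ its open $P$-orbit. We must
show that $\mathfrak n\setminus\mathfrak n^{\circ}$ is irreducible. By Namikawa's
classification \cite[\S5]{na3}, $G/P$ is a Grassmannian, a spinor variety of type
$D$, or, up to the diagram automorphism, $E_6/P_1$ or $E_6/P_3$.

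In the first three cases $\mathfrak n$ is a space of matrices, a space of
skew-symmetric matrices, or a half-spin representation of $\mathrm{Spin}_{10}$. The
orbit closures form a chain, and the assertion follows.

In the last case
$$\mathfrak n=\mathfrak g_1\oplus\mathfrak g_2,\qquad
\mathfrak g_1=\C^2\otimes\Lambda^2\C^5,\qquad\mathfrak g_2=\Lambda^4\C^5 .$$
Up to a scalar, the bracket is
$[(\omega_1,\omega_2),(\tau_1,\tau_2)]=\omega_1\wedge\tau_2-\omega_2\wedge\tau_1$. Let
$\mathfrak g_1^{\circ}$ be the set of pairs all of whose nontrivial linear
combinations have rank four. By the Kronecker normal form of skew pencils, it is a
single orbit of the Levi subgroup. If $\omega$ has rank four, then
$\omega\wedge\Lambda^2\C^5=\Lambda^4\C^5$. So the unipotent radical acts transitively
on $x+\mathfrak g_2$ for $x\in\mathfrak g_1^{\circ}$, and
$\mathfrak n^{\circ}=\mathfrak g_1^{\circ}\times\mathfrak g_2$. The complement of
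$\mathfrak g_1^{\circ}$ is the image of the irreducible variety
$$\{([a:b],\omega_1,\omega_2)\in\mathbb P^1\times\mathfrak g_1\ |\
\operatorname{rk}(a\omega_1+b\omega_2)\le2\}.$$
\epf

\subsection{Quiver varieties}

Let $Q$ be a quiver, possibly with loops. Let $(\,,)$ be its symmetrized Euler form,
$e_v$ be the simple roots and $p(\alpha):=1-\frac12(\alpha,\alpha)$. We denote by
$M_\theta(\alpha)=M_\theta(Q,\alpha)$ the moduli space of $\theta$-semistable modules
of dimension vector $\alpha$ over the preprojective algebra. Here
$\theta\cdot\alpha=0$, and $\theta$ is negative on the proper nonzero submodules of
a stable module. Call $\theta$ {\em generic} if $\theta\cdot\beta\ne0$ for
$0<\beta<\alpha$. Let $\Sigma$ be the set of dimension vectors of simple modules.

We use the following facts, due to Crawley-Boevey \cite{cb1,cb2,cb3} and
Bellamy--Schedler \cite{bs}.

\begin{enumerate}
\item[(a)] Let $\alpha\in\Sigma$. Then $M_0(\alpha)$ is normal of dimension
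$2p(\alpha)$, and its nonsingular points are the simple modules. Its symplectic
leaves, which are the strata defined by iterating the singular locus \cite{kal},
are given by representation type. For $\theta$ generic,
$\pi:M_\theta(\alpha)\to M_0(\alpha)$ is a symplectic resolution.

\item[(b)] For every $\beta$ we have $\dim M_0(\beta)\ge2p(\beta)$. In fact, the
dimension is the maximum of $2\sum p(\beta_t)$ over the decompositions of $\beta$
into positive roots, and Kac's canonical decomposition satisfies
$\sum p(\beta_t)\ge p(\beta)$.

\item[(c)] Let $\alpha\in\Sigma$. \'Etale locally at a semisimple module
$\bigoplus S_k^{\oplus\alpha'_k}$, the map $\pi$ is isomorphic to
$M_{\theta'}(Q',\alpha')\to M_0(Q',\alpha')$ at the origin. Here $Q'$ is the local
quiver, $\alpha'\in\Sigma(Q')$ and $\theta'_k=\theta\cdot\dim S_k$. This is the
symplectic slice theorem.

\item[(d)] If $M_0(\alpha)$ has a symplectic resolution, it is a product of symmetric
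powers of $\C^2$ or of Kleinian surfaces, and of varieties $M_0(\gamma)$ with
$\gamma\in\Sigma$. Each $\gamma$ is either indivisible or equal to $2\beta$ with
$p(\beta)=2$. In the latter case take $\theta$ vanishing on no $0<\beta'<\gamma$
other than $\beta$. The blowing up of the singular locus of $M_\theta(\gamma)$ is
then a symplectic resolution.
\end{enumerate}

Let $g_v$ be the number of loops at the vertex $v$. We discard the vertices with
$\alpha_v=0$ and put $g:=\sum g_v$. The leaf $\Lambda$ through the origin is
isomorphic to $\C^{2g}$. It consists of the modules on which the loops act by
scalars and the other arrows by zero.

\begin{lm}\label{local}
Let $\alpha\in\Sigma$ and $\theta$ be generic. Assume that $\Sing M_0(\alpha)$ has
codimension greater than two. If a component $P$ of $\pi$ is mapped into
$\Lambda$, then it is principal.
\end{lm}

\pf Put $d_v:=-(e_v,\alpha)$ and $u_v:=d_v-2g_v$. Then
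$$2p(\alpha)=2+\sum_v\alpha_vd_v,\qquad p(\alpha)-p(\alpha-e_v)-p(e_v)=u_v+1 .$$
Direct sum maps $M_0(\alpha-e_v)\times M_0(e_v)$ into the singular locus with finite
fibers. By (b), the singular locus has codimension at most $2(u_v+1)$. Thus
$d_v\ge u_v\ge1$ for all $v$.

Let $c$ be the codimension of $P$. Since $\pi(P)\subseteq\Lambda$, Proposition
\ref{fibers} gives
\begin{equation}\label{low}
2c\ \ge\ 2p(\alpha)-2g\ =\ 2+\sum_v\bigl(u_v+(\alpha_v-1)d_v\bigr).
\end{equation}

The composition factors of the modules in $P$ are one-dimensional. So there are
vertices $i$ and $j$ such that a general module in $P$ has a one-dimensional
submodule supported at $i$ and a one-dimensional quotient supported at $j$.
Stability gives $\theta_i<0<\theta_j$. In particular $i\ne j$.

The one-dimensional modules $S$ supported at $i$ are parametrized by $\C^{2g_i}$.
On $M_\theta(\alpha)\times\C^{2g_i}$ there is the standard complex of vector bundles
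$C^0\to C^1\to C^2$ used by Nakajima \cite{nak} and Crawley-Boevey. Its Euler
characteristic is $-d_i$. At the point $(E,S)$, its outer cohomology groups are
$\Hom(S,E)$ and $\Hom(E,S)^*$. The second one is zero, because $\theta_i<0$. Hence
$$T:=\{(E,S)\ |\ \Hom(S,E)\ne0\}$$
is the locus where a map of vector bundles, whose ranks differ by $d_i$, fails to
be injective. Every irreducible component of $T$ has codimension at most $d_i+1$.

The projection $T\to M_\theta(\alpha)$ has finite fibers. Its image lies in
$\Exc\pi$, by (a), and contains a dense subset of $P$. Since $P$ is an irreducible
component of $\Exc\pi$, we get $c\le u_i+1$. The dual argument gives $c\le u_j+1$.
Together with (\ref{low}), this yields
$$\sum_v\bigl(u_v+(\alpha_v-1)d_v\bigr)\le u_i+u_j .$$
As $d_v\ge u_v\ge1$, the only vertices are $i$ and $j$, we have
$\alpha_i=\alpha_j=1$, and (\ref{low}) is an equality. The first two facts say that
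$\Sing M_0(\alpha)=\Lambda$. The third says that $\pi(P)=\Lambda$.
\epf

\begin{pr}\label{model}
Let $f:X\to Y$ be a symplectic resolution. Assume that, \'etale locally at each
point of $Y\setminus Y_2$, it is isomorphic to a map
$M_\theta(Q,\alpha)\to M_0(Q,\alpha)$ at the origin, with $\alpha\in\Sigma(Q)$ and
$\theta$ generic. Then $f$ is tame.
\end{pr}

\pf Let $P$ be a component not mapped into $Y_2$, and take the local model at a
general point $y\in f(P)$. Near $y$, the variety $f(P)$ lies in one stratum of the
stratification by iterated singular loci. By (a), $P$ corresponds to components of
$\pi$ mapped into $\Lambda$. Every irreducible component of $\Sing M_0(\alpha)$ passes
through the origin, and $y\notin Y_2$. So Lemma \ref{local} applies and $P$ is
principal.
\epf

\begin{tm}\label{quiver}
If $M_0(Q,\alpha)$ has a symplectic resolution, then it has a tame one.
\end{tm}

\pf It is enough to treat the factors in (d). The singular locus of a symmetric
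power of $\C^2$ or of a Kleinian surface is empty or of pure codimension two, so
every symplectic resolution of it is tame. If $\gamma$ is indivisible, choose
$\theta$ generic and apply (c) and Proposition \ref{model}.

Let $\gamma=2\beta$ with $p(\beta)=2$, so that $Y=M_0(\gamma)$ has dimension ten. The
image $Y'$ of the irreducible variety $M_0(\beta)\times M_0(\beta)$ lies in $\Sing Y$
and has dimension at least eight, by (a) and (b). Thus $Y'\subseteq Y_2$. At a point
outside $Y'$, no direct summand has dimension vector $\beta$, so the parameter
$\theta'$ in (c) is generic. Hence $M_\theta(\gamma)$ is nonsingular over
$Y\setminus Y'$, and the resolution in (d) coincides with it there. We conclude by
Proposition \ref{model}.
\epf

Theorems \ref{general}, \ref{nilp} and \ref{quiver} complete the proof of Theorem
\ref{main}.

\end{document}
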